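\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\begin{center}
{\large\bf THE PETER--WEYL THEOREM\\ FOR COMPACT MOUFANG LOOPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\it
The Peter--Weyl theorem is proved for every compact Moufang loop that
carries a quasi-invariant measure. Such a loop has a Haar measure and
an equicontinuous multiplication group, and it is a projective limit
of compact Lie Moufang loops. The hypothesis is necessary, and we show
that every compact Moufang loop of finite dimension satisfies it. In
particular, totally disconnected compact Moufang loops are profinite.
\end{quote}

The theory of compact groups rests on the Haar measure and the
Peter--Weyl theorem. The usual proofs depend on the fact that a product
of left translations is again a left translation. In a compact loop the
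translations may generate a group that is not even equicontinuous.
Hudson [1, 2] therefore studied loops with an invariant uniformity,
which in the compact case amounts to assuming equicontinuity. In the
recent work of Inou\'e, a quasi-invariant measure is postulated [3], and
an approximation theorem is obtained when the multiplication group
preserves a measure and has compact closure [4, Sec.~8]. The problem is
whether this compactness can be {\it proved} for Moufang loops, the
class that contains all groups and the sphere of unit octonions. We know
of no earlier result of this kind, even for totally disconnected loops.

We show that it can be proved whenever there is a quasi-invariant
measure, and that the Peter--Weyl theorem holds exactly in this case
(Theorem~1). We then construct the measure on all loops of finite
dimension, with no assumption of metrizability or local connectedness
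(Theorem~2). Whether the measure exists on every infinite-dimensional
compact Moufang loop is not decided here.

The plan comes from Zhelyabin's Kantor--Koecher--Tits construction for
Jordan coalgebras [5]. There the inner derivations are completed to
weakly inner ones. Local finiteness makes the completion a dual space,
and questions about the coalgebra pass to the resulting Lie envelope. We
complete the inner automorphisms of a geometry attached to the loop.
The completion is compact exactly when a locally finite coalgebra of
functions on the loop is dense, and its Lie quotients then give Lie
quotients of the loop. In [5] local finiteness was known beforehand.
Here it is the main thing to be proved.

A loop $Q$ is {\it Moufang} if $(ax)(ya)=(a(xy))a$ for all $a,x,y\in Q$.
Any two of its elements generate a group [6]. A {\it compact} Moufang
loop is a compact Hausdorff one with continuous multiplication and
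inversion. In a {\it Lie} loop these are analytic maps of an analytic
manifold. The quotient by a closed normal subloop is again a compact
loop, and the projection is open [7]. We put $L_ax=ax$, $R_ax=xa$, and
$Jx=x^{-1}$, so that $JL_aJ=R_{a^{-1}}$. The {\it multiplication group}
${\rm Mlt}(Q)$ is generated by all $L_a$ and $R_a$.

Measures are Radon measures, with the weak$^*$ topology. A {\it Haar
measure} is a probability measure invariant under all $L_a$. A function
$f\in C(Q)$ is {\it representative} if its ${\rm Mlt}(Q)$-orbit spans a
finite-dimensional space $E$. The function $\Delta f(x,y)=f(xy)$ then
belongs to $E\otimes E$. Thus the representative functions form a
locally finite coalgebra ${\cal R}(Q)$, in general not coassociative.
Dimension means covering dimension, and a {\it continuum} is a compact
connected Hausdorff space. Throughout, $Q$ is a compact Moufang loop.

\medskip
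\begin{center}
{\bf 1. WEAKLY INNER AUTOMORPHISMS}
\end{center}
\smallskip

We use the classical Bol reflections; see [8] for their relation to
groups with triality. Let $X$ be the disjoint union of three copies
$Q_1,Q_2,Q_3$ of $Q$, called {\it parts}, and let $x_i\in Q_i$ be the
copy of $x\in Q$. A {\it triple} is a set $\{x_1,y_2,z_3\}$ with
$(xy)z=1$. This condition is invariant under cyclic permutations of
$x,y,z$. Two points $a,b$ in different parts lie in exactly one triple,
whose third point we denote by $a\circ b$. For $A,B\subseteq X$, the set
$A\circ B$ consists of all such points with $a\in A$ and $b\in B$.

An {\it automorphism} of $X$ is a homeomorphism that permutes the parts
and the triples. The automorphisms form a topological group under
uniform convergence. Define the {\it reflection} in a point $u_1$ by
$$ x_1\mapsto (ux^{-1}u)_1,\qquad y_2\mapsto ((uy)^{-1})_3,\qquad
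z_3\mapsto ((zu)^{-1})_2, $$
and define reflections in the other points by shifting the indices
cyclically. The reflection in $a\in X$ is denoted by $s_a$.

\smallskip
{\bf LEMMA 1.} Each $s_a$ is an automorphism, $s_a^2=1$, and the map
$a\mapsto s_a$ is continuous and injective. For every automorphism $g$,
and for $a,b$ in different parts,
\begin{equation}
gs_ag^{-1}=s_{ga},\qquad s_a(b)=a\circ b,\qquad s_{a\circ b}=s_as_bs_a.
\end{equation}

{\bf Proof.} If $(xy)z=1$, the Moufang identity gives
$$ (zu)^{-1}(uy)^{-1}=u^{-1}(z^{-1}y^{-1})u^{-1}=(ux^{-1}u)^{-1}. $$
Hence reflections preserve triples. The formulas show that $s_a^2=1$,
that $s_a(b)=a\circ b$, and that $a\mapsto s_a$ is continuous and
injective. The automorphisms $gs_ag^{-1}$ and $s_{ga}$ agree on the two
parts not containing $ga$, and therefore on the third. The last equality
in (1) follows from the first two.

\smallskip
{\bf Definition.} A product of reflections is an {\it inner}
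automorphism of $X$. A uniform limit of inner automorphisms is {\it
weakly inner}. We write $W=W(Q)$ for the group of weakly inner
automorphisms and $W^+$ for its open normal subgroup preserving each
part.

The reflections in $1_1,1_2,1_3$ generate a copy of $S_3$, in which a
permutation $\sigma$ acts by
\begin{equation}
\sigma(x_i)=(x^{{\rm sgn}\,\sigma})_{\sigma(i)}.
\end{equation}
The element $t_x=s_{1_1}s_{x_1}\in W^+$ acts as $L_x$ on $Q_2$ and as
$R_x$ on $Q_3$. By (2), every translation of any part is thus induced by
an element of $W^+$. Conversely, an inner automorphism maps each part to
a part by an element of the group
${\rm Mlt}(Q)\cup{\rm Mlt}(Q)J$.

\smallskip
{\bf LEMMA 2.} If $Q$ has a Haar measure $\mu$, then $\mu$ is unique, has
full support, and is invariant under $J$ and all $R_a$. The average $m$
of its three copies on $X$ is $W$-invariant.

{\bf Proof.} Let $\mu'$ be any Haar measure. Then $J\mu'$ is invariant
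under all $R_a$. The image of $J\mu'\times\mu$ under multiplication
equals both $\mu$ and $J\mu'$. Hence $J\mu'=\mu$, and taking $\mu'=\mu$
gives $J\mu=\mu$. The remaining assertions follow.

\smallskip
The next proof adapts the rearrangement of factors in Dicman's lemma on
finite normal subsets of groups [9].

\smallskip
{\bf Proposition 1.} Every locally constant function on $Q$ is
representative. In particular, ${\cal R}(Q)$ is dense in $C(Q)$ if $Q$ is
totally disconnected.

{\bf Proof.} It is enough to show that an open and closed set
$U\subseteq X$ has finitely many images under inner automorphisms. For
each $n$, the set $s_{a_1}\cdots s_{a_n}U$ is a locally constant
function of $(a_1,\ldots,a_n)\in X^n$, so it takes finitely many values.
Let $r$ be the number of values for $n=1$. If $n>r$, then
$s_{a_i}U=s_{a_j}U$ for some $i<j$. The relation
$s_as_b=s_{s_a(b)}s_a$ moves a factor to the right without changing it.
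Move $s_{a_j}$ to the last place and $s_{a_i}$ to the place before it.
Since $s_{a_i}s_{a_j}U=U$, these two factors can be deleted. Hence every
image of $U$ is obtained with $n\le r$.

\smallskip
We now pass from quasi-invariant measures to invariant ones, using
minimal convex sets as in the theory of proximal flows [10].

\smallskip
{\bf LEMMA 3.} Suppose that $\nu$ is a probability measure on $Q$ such
that no $L_x\nu$ is singular with respect to $\nu$. Then $Q$ has a Haar
measure.

{\bf Proof.} The sets $\{x:\|L_x\nu-\nu\|\le 2-1/n\}$, where the norm is
total variation, are closed and cover $Q$. By Baire's theorem there are
$\delta>0$ and a nonempty open set $O\subseteq Q_1$ such that
$\|L_x\nu-\nu\|\le2-\delta$ for $x_1\in O$. Place $\nu$ on $Q_2$ and
$J\nu$ on $Q_3$. Then $\|s_a\nu-J\nu\|\le2-\delta$ for $a\in O$. So if
Borel sets $B\subseteq Q_2$ and $C\subseteq Q_3$ both have measure
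greater than $1-\delta/4$, then $s_aB$ meets $C$ for all $a\in O$. This
means that $O\subseteq B\circ C$.

By compactness, $O\circ F=Q_3$ for some finite $F\subseteq Q_2$. Let
$\lambda$ be the average of $\nu$, $J\nu$, and the uniform measure on
$F$. For every Borel set $A\subseteq X$ with $\lambda(A)$ sufficiently
close to 1, we have
\begin{equation}
Q_3\subseteq (A\circ A)\circ A.
\end{equation}

Let $K$ be a minimal nonempty closed convex $W$-invariant set of
probability measures on $X$, and take $\beta\in K$. The measure
$\lambda\cdot\beta=\int s_a\beta\,d\lambda(a)$ belongs to $K$. The
operation $\lambda\cdot\beta$ is jointly continuous on probability
measures, and $g(\lambda\cdot\beta)=g\lambda\cdot g\beta$ by (1). By
minimality, $K$ is the closed convex hull of the orbit of
$\lambda\cdot\beta$. Milman's theorem shows that an extreme point
$\omega$ of $K$ is the limit of a net $g_i(\lambda\cdot\beta)$. Passing to
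a subnet, we may assume that $g_i\lambda\to\lambda'$, that
$g_i\beta\to\beta'\in K$, and that all $g_i$ permute the parts in the same
way. Then $\omega=\int s_a\beta'\,d\lambda'(a)$. As $\omega$ is extreme,
$\lambda'$ is concentrated on the closed set
$$ Z=\{a\in X: s_a\beta'=\omega\}. $$
A reflection in a point of $Z$ interchanges $\beta'$ and $\omega$, so
$Z\circ Z\subseteq Z$ by (1).

For a closed neighborhood $U$ of $Z$ we have $\lambda(g_i^{-1}U)\to1$.
By (3), the set $(U\circ U)\circ U$ contains the part $g_iQ_3$. Shrinking
$U$ and using compactness, we find that $Z$ contains this part. It also
meets the part $g_iQ_2$, which has $\lambda'$-measure $2/3$. Since
$Z\circ Z\subseteq Z$, it follows that $Z=X$. Thus $\beta'$ is invariant
under all products $s_as_b$. These include the $t_x$ and the cyclic
permutations of the parts, so $3\beta'|_{Q_2}$ is a Haar measure.

\medskip
\begin{center}
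{\bf 2. THE PETER--WEYL THEOREM}
\end{center}
\smallskip

Until Theorem 1 we assume that $Q$ has a Haar measure $\mu$. We follow
the principle that amenability together with Kazhdan's property forces
finite-dimensionality, in the form used by Bekka and Valette [11]. Since
$W$ is not yet known to be locally compact, both properties must be
derived from (1).

Consider a strongly continuous unitary representation of $W$. We denote
group elements and their operators by the same letters. For $i=1,2,3$,
put
$$ C_i=\Bigl(\int_{Q_i}s_a\,d\mu(a)\Bigr)^2,\qquad D_i=1-C_i,\qquad
D=D_1+D_2+D_3. $$
The integral is a self-adjoint contraction, so $0\le C_i\le1$. By (1) and
Lemma~2, $C_i$ commutes with $W^+$. It is also an average of elements
$s_as_b\in W^+$, so the $C_i$ commute with each other. If $a,b\in Q_i$ are
independent random points with law $\mu$, and ${\bf E}$ denotes
expectation, then
\begin{equation}
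{\bf E}\,s_as_b=C_i,\qquad
{\bf E}\,\|(s_as_b-1)v\|^2=2\langle D_iv,v\rangle.
\end{equation}

\smallskip
{\bf LEMMA 4.} The spectral subspace of $D$ for the interval $[0,1/50]$
equals $\ker D$.

{\bf Proof.} Take independent random points $a,b,c,d\in Q_1$ and
$y\in Q_2$, all with law $\mu$. Put $y'=c\circ(y\circ b)\in Q_2$ and
$$ p=s_as_b,\qquad q=s_cs_d,\qquad r=s_{y'}s_y. $$
For fixed $a,b,y$, the point $y'=s_{y\circ b}(c)$ has law $\mu$. Hence
$a,b,y,y'$ are independent, and so are $p$ and $r$. By construction
$r(b)=c$, and (1) gives
$$ rpr^{-1}=s_{r(a)}s_c,\qquad rpr^{-1}q=s_{r(a)}s_d. $$
Since $r$ depends only on $b,c,y$, the point $r(a)$ has law $\mu$ and is
independent of $(c,d)$. So both of these operators have expectation
$C_1$. Also ${\bf E}\,p=C_1$ and ${\bf E}\,pq=C_1^2$. Therefore
\begin{equation}
C_1D_1=C_1-C_1^2={\bf E}\,(rpr^{-1}-p)(q-1).
\end{equation}
For every vector $v$,
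\begin{align*}
\|(rpr^{-1}-p)^*v\|&=\|(p^{-1}r^{-1}-r^{-1}p^{-1})v\|\\
&\le\|(p^{-1}-1)(r^{-1}-1)v\|+\|(r^{-1}-1)(p^{-1}-1)v\|.
\end{align*}
Apply (4) twice, using the independence of $p$ and $r$ and the fact that
they commute with the $D_i$. Each of the last two terms is found to have
mean square $4\langle D_1D_2v,v\rangle$. By (4), (5), and the
Cauchy--Schwarz inequality,
$$ \langle C_1D_1v,v\rangle\le
\sqrt{2\langle D_1v,v\rangle}\cdot4\sqrt{\langle D_1D_2v,v\rangle}. $$

The spectral subspace in question is invariant under the $D_i$, and
$0\le D_i\le1/50$ on it. For $v$ in this subspace and
$t=\langle D_1v,v\rangle$, we obtain
$$ \frac{49}{50}\,t\le 4\sqrt{\frac{2}{50}}\;t=\frac45\,t. $$
Hence $D_1v=0$. By cyclic symmetry $D_2v=D_3v=0$ as well.

\smallskip
{\bf LEMMA 5.} On the space of any nonzero representation there are
Hilbert--Schmidt operators $\xi_n$ with $\|\xi_n\|_2=1$ such that
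$\|s_a\xi_ns_a-s_b\xi_ns_b\|_2\to0$ for all $a,b\in X$.

{\bf Proof.} For a bounded probability density $\varphi$ on $(X,m)$ and a
trace class operator $\rho$, put
$$ \Phi_\varphi(\rho)=\int_X\varphi(a)\,s_a\rho s_a\,dm(a), $$
and write $\Phi$ for $\Phi_\varphi$ with $\varphi=1$. These maps preserve
positivity and trace, and do not increase the trace norm. By (1) and
Lemma~2, $\Phi$ commutes with conjugation by $W$, hence with
$\Phi_\varphi$. Let $\rho_0$ be a projection of rank one, and put
$\rho_n=\Phi^n\rho_0$. Then
$$ \Phi^n\Phi_\varphi\rho_0
=\frac1{n+1}\sum_{j=0}^n\Phi^j\Phi_\varphi\Phi^{n-j}\rho_0
=\int_{X^{n+1}}\frac{\varphi(a_0)+\cdots+\varphi(a_n)}{n+1}\;
w\rho_0w^{-1}\,dm^{n+1}, $$
where $w=s_{a_0}\cdots s_{a_n}$. The scalar factor has mean 1 and variance
at most $\|\varphi\|_2^2/(n+1)$. Consequently
$\|\Phi^n\Phi_\varphi\rho_0-\rho_{n+1}\|_1\to0$.

Fix $a\in X$ and $\varepsilon>0$. If $\varphi$ is concentrated
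sufficiently near $a$, then
$\|s_a\rho_0s_a-\Phi_\varphi\rho_0\|_1<\varepsilon$. Applying $\Phi^n$
gives $\|s_a\rho_ns_a-\Phi^n\Phi_\varphi\rho_0\|_1<\varepsilon$ for all
$n$. It follows that $\|s_a\rho_ns_a-\rho_{n+1}\|_1\to0$.

The Powers--St\o rmer inequality [12] states that
$\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|_1$ for positive trace
class operators. So the operators $\xi_n=\rho_n^{1/2}$ satisfy
$\|s_a\xi_ns_a-\xi_{n+1}\|_2\to0$ for each $a$, which proves the lemma.

\smallskip
{\bf Proposition 2.} Every strongly continuous unitary representation of
$W$ is an orthogonal sum of finite-dimensional ones.

{\bf Proof.} By Zorn's lemma, it is enough to find a nonzero
finite-dimensional invariant subspace in every nonzero representation.
Let $W$ act by conjugation on the Hilbert--Schmidt operators, and form
$D$ for this new representation. Lemma~5, formula (4), and dominated
convergence give $\langle D\xi_n,\xi_n\rangle\to0$. By Lemma~4 there is a
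nonzero $\xi\in\ker D$.

By (4), continuity, and the full support of $\mu$, the operator $\xi$
commutes with all $s_as_b$ for which $a,b$ lie in the same part. This set
of products is invariant under conjugation, and together with $S_3$ it
generates all inner automorphisms. Hence
$\sum_{\sigma\in S_3}\sigma\xi^*\xi\sigma^{-1}$ is a nonzero positive
compact operator commuting with $W$. Its eigenspace for a positive
eigenvalue is the required subspace.

\smallskip
{\bf THEOREM 1.} For a compact Moufang loop $Q$, the following conditions
are equivalent:

(a) there is a probability measure $\nu$ on $Q$ such that no $L_x\nu$ is
singular with respect to $\nu$ (for example, a quasi-invariant one);

(b) $Q$ has a Haar measure;

(c) ${\cal R}(Q)$ is uniformly dense in $C(Q)$;

(d) ${\rm Mlt}(Q)$ is equicontinuous;

(e) $W(Q)$ is compact;

(f) $Q$ is a projective limit of compact Lie Moufang loops under
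surjective homomorphisms.

{\bf Proof.} Lemma 3 shows that (a) implies (b), and the converse is
trivial.

(b)$\Rightarrow$(c). Apply Proposition 2 to $L^2(X,m)$ and restrict
functions to one part. We see that the union of the finite-dimensional
${\rm Mlt}(Q)$-invariant subspaces $E\subseteq L^2(Q)$ is dense. For
$f\in C(Q)$ and $u\in L^2(Q)$, put
$$ (f*u)(z)=\int f(x)u(x^{-1}z)\,d\mu(x)=\int f(zy^{-1})u(y)\,d\mu(y). $$
The substitution $y=x^{-1}z$ preserves $\mu$ by Lemma~2. The second
integral shows that $f*u$ is continuous and that
$\|f*u\|_\infty\le\|f\|_\infty\|u\|_2$. The first shows that $f*u\in E$
when $u\in E$. In that case $f*u$ is representative, since $\mu$ has full
support. Hence every $f*u$ lies in the closure of ${\cal R}(Q)$. Finally,
$f*u\to f$ uniformly as $u$ runs through bounded probability densities
whose supports shrink to 1.

(c)$\Rightarrow$(d). The orbit of a representative function is a bounded
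subset of a finite-dimensional space. By density, every function in
$C(Q)$ has a relatively compact orbit, which is equicontinuity.

(d)$\Rightarrow$(e). The group ${\rm Mlt}(Q)\cup{\rm Mlt}(Q)J$ is
equicontinuous, and hence so is the group of inner automorphisms of $X$.
Its closure is compact by the Arzel\`a--Ascoli theorem.

(e)$\Rightarrow$(f). Consider the closed normal subgroups $M$ of $W$ for
which $M\subseteq W^+$ and $W/M$ is a Lie group. They form a downward
directed family with trivial intersection. Fix one, and let
$\pi(x)\in W/M$ be the image of $s_{x_1}$. As $W^+$ is transitive on
$Q_1$, the set $\pi(Q)$ is an orbit of the compact Lie group $W^+/M$
acting by conjugation. It is therefore a compact analytic submanifold.

We have $((xy)^{-1})_3=x_1\circ y_2$. By (1) and (2), both $\pi(xy)$ and
$\pi(x^{-1})$ are thus given by fixed group words in $\pi(x)$, $\pi(y)$,
and elements of $S_3$. These words make $\pi(Q)$ a Lie Moufang loop and
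$\pi$ a continuous homomorphism. The maps $\pi$ for the various $M$ are
compatible, and they separate points by Lemma~1. Since $Q$ is compact, it
is the projective limit of their images.

(f)$\Rightarrow$(b). A positive smooth density on a compact Lie loop
satisfies (a). So each of the Lie quotients has a Haar measure. These
measures are compatible by uniqueness, and their projective limit is a
Haar measure on $Q$. The theorem is proved.

\smallskip
{\bf Remark.} The implication (b)$\Rightarrow$(c) fails for left Bol
loops, as a construction of a familiar kind in exponent 2 shows. Let
$A=({\mathbb Z}/2)^{\mathbb N}$, and let $\phi$ be an involutive
homeomorphism of $A$ that fixes 0 and does not preserve Haar measure. On
$A\times{\mathbb Z}/2$ keep the group law, except that
$(a,0)(u,1)=(\phi(a)+u,1)$. The left translations of this loop have
square 1, and their set is closed under conjugation by its members. So it
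is a left Bol loop. Its only left invariant probability measure is the
Haar measure of the group, and $R_{(0,1)}$ does not preserve it. An
equicontinuous multiplication group would have an invariant probability
measure, so (d) and (c) fail.

\medskip
\begin{center}
{\bf 3. HAAR MEASURE ON FINITE-DIMENSIONAL LOOPS}
\end{center}
\smallskip

Let $G$ be a Hausdorff topological group whose compact subsets have
bounded dimension, and let $H$ be the path component of its identity
$e$. Give $H$ the topology generated by the path components of its
relatively open subsets. Paths remain continuous in this topology. The
theorem of Gleason and Palais [13, Sec.~7] states that $H$ is then a
connected Lie group. On compact subsets of the Lie group $H$, the
topologies of $G$ and $H$ agree.

If $gUg^{-1}\subseteq U'$ for neighborhoods $U,U'$ of $e$, then $g$
conjugates the path component of $e$ in $U$ into that in $U'$. Hence
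conjugation $G\times H\to H$ maps a neighborhood of $(e,e)$ into a compact
subset of $H$, and so is continuous near $(e,e)$. It follows that the
adjoint representation of $G$ on the Lie algebra $\mathfrak h$ of $H$ is
continuous.

We need to control all small continua in $G$, and not only the paths.

\smallskip
{\bf LEMMA 6.} For every neighborhood $\Omega$ of $e$ in $H$, there is a
neighborhood $U$ of $e$ in $G$ such that every continuum $C$ with
$e\in C\subseteq U$ lies in $\Omega$.

The proof requires two propositions. The first is a cohomological form of
a displacement argument in [13].

\smallskip
{\bf Proposition 3.} There are a neighborhood $U_0$ of $e$ in $G$ and a
compact set $K\subseteq G$ containing every continuum $C$ with
$e\in C\subseteq U_0$.

{\bf Proof.} Let $A\subseteq G$ be a compact set of the largest possible
dimension $d$. We use integral \v Cech cohomology. By Alexandroff's
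theorem there are a closed set $A_0\subseteq A$ and a nonzero class
$\zeta\in\check H^d(A,A_0)$. By continuity of cohomology, $\zeta$ comes
from $\check H^d(A,A_1)$ for some closed neighborhood $A_1$ of $A_0$ in
$A$. Choose $U_0$ with $U_0A_0\cap A\subseteq A_1$, and put $K=AA^{-1}$.

Suppose that a continuum $C$ as in the statement contains a point
$c\notin K$. Then $cA\cap A=\emptyset$. Put $E=CA$ and $E_0=CA_0\cup cA$,
so that $A_0\subseteq A\cap E_0\subseteq A_1$. Since $\dim E\le d$, the
restriction
$$ \check H^d(E,E_0)\to\check H^d(A\cup E_0,E_0)
\cong\check H^d(A,A\cap E_0) $$
is surjective. Thus $\zeta$ is the restriction of a class in
$\check H^d(E,E_0)$. The left multiplications by elements of $C$ form a
continuous family of maps $(A,A_0)\to(E,E_0)$. As $C$ is a continuum, they
all induce the same map in \v Cech cohomology. But multiplication by $c$
sends $A$ into $E_0$ and induces zero. So $\zeta=0$, a contradiction.

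\smallskip
{\bf Proposition 4.} There are a set $T\ni e$, closed in a neighborhood
of $e$ in $G$, and a continuous map $\ell$ from a neighborhood of $e$ in
$G$ to $H$, with the following properties:

(i) $\ell(g)=e$ for $g\in T$, and $\tau(g)=\ell(g)g\in T$ for all $g$
near $e$;

(ii) every path in $T$ is constant;

(iii) $T$ is a local topological group under $a*b=\tau(ab)$.

{\bf Proof.} Let $n=\dim H$. Take a coordinate map on a compact
neighborhood of $e$ in $H$, and extend it to a continuous map
$h_0\!:G\to{\mathbb R}^n$. Put
$$ h(g)=\int_H\chi(k)h_0(kg)\,dk, $$
where $dk$ is a right Haar measure and $\chi\ge0$ is a smooth function of
integral 1 with small compact support near $e$. Then
$h(lg)=\int\chi(kl^{-1})h_0(kg)\,dk$ is smooth in $l\in H$, with
derivatives jointly continuous in $(l,g)$. Its differential in $l$ at
$(e,e)$ is close to that of the coordinate map, and so is invertible.

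The implicit function theorem with a parameter gives neighborhoods $O$ of
$e$ in $G$ and $\Omega_0$ of $e$ in $H$ such that, for $g\in O$, the
equation $h(lg)=h(e)$ has a unique solution $l=\ell(g)\in\Omega_0$. This
solution is continuous in $g$. Put $T=\{g\in O:h(g)=h(e)\}$. Then (i)
holds, and by uniqueness
\begin{equation}
g,g'\in T,\quad g'\in\Omega_0g\quad\Longrightarrow\quad g'=g.
\end{equation}
For a path $\gamma$ in $T$, the path $\gamma(t)\gamma(t_0)^{-1}$ is
continuous in $H$. So (6) shows that $\gamma$ is locally constant, which
proves (ii).

For $a,b,c\in T$ near $e$, both $(a*b)*c$ and $a*(b*c)$ have the form
$l\,abc$ with $l$ near $e$ in $H$. For the second product this uses the
continuity of conjugation. By (6) the two are equal. The same argument
shows that $\tau(a^{-1})$ is a two-sided inverse of $a$. This proves
(iii).

\smallskip
{\bf Proof} of Lemma 6. It is enough to show that $T$ contains no
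continuum through $e$ other than $\{e\}$. Indeed, a small continuum
$C\ni e$ in $G$ then has $\tau(C)=\{e\}$, whence
$C\subseteq\ell(C)^{-1}\subseteq\Omega$. We use Gleason's method of
constructing arcs [14].

Choose a neighborhood $V$ of $e$ in $T$, closed in $G$, such that
$V*V\subseteq U_0$ and the associative and cancellation laws hold for
elements of $V$. If $M$ is a continuum with $e\in M\subseteq V$ and
$M*M\subseteq M$, then $M$ is a compact cancellative monoid, hence a
compact group. A nontrivial compact connected group has a nontrivial
one-parameter subgroup. By (ii), therefore, any such $M$ equals $\{e\}$.

Suppose that $T$ contains a nontrivial continuum through $e$. Then it
contains arbitrarily small ones, which form a net $C_i\to\{e\}$. Define
$C_i^{k+1}=C_i^k*C_i$ as long as $C_i^k\subseteq V$. These are increasing
continua, and they lie in $K$ by Proposition~3. They cannot all lie in
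$V$, since the closure of their union would be a nontrivial $M$ as above.
Let $n_i$ be the largest integer with $C_i^{n_i}\subseteq V$. Then
$n_i\to\infty$.

Pass to a subnet along which $C_i^{\lfloor tn_i\rfloor}$ converges to a
continuum $F_t$ for every dyadic $t\in(0,1]$, in the Vietoris topology on
closed subsets of the compact set $K\cap V$. We have $F_s*F_t=F_{s+t}$ for
$s+t\le1$. Also $F_1\ne\{e\}$, since otherwise
$C_i^{n_i+1}\subseteq V$ eventually. The intersection of all $F_t$ is a
continuum closed under $*$, so it equals $\{e\}$. Hence $F_t\to\{e\}$ as
$t\to0$.

Put $\gamma(0)=e$ and choose $\gamma(1)\in F_1\setminus\{e\}$. Using
$F_{2t}=F_t*F_t$, define $\gamma$ at dyadic points by repeated bisection,
so that $\gamma((j+1)2^{-k})\in\gamma(j2^{-k})*F_{2^{-k}}$. Then
$\gamma(t)\in F_t$ for $t>0$, and $\gamma(t')\in\gamma(t)*F_{t'-t}$ for
$t<t'$. So $\gamma$ is uniformly continuous with values in $K\cap V$. It
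extends to a nonconstant path in $T$, contrary to (ii). The lemma is
proved.

\smallskip
In the next two lemmas, $Q$ is finite-dimensional and is the closure of a
subloop generated by $k$ elements. An automorphism of $X$ that fixes
$1_1$ and $1_2$ also fixes $1_3$, and so commutes with $S_3$. By (2) it
acts on all three parts by the same automorphism of $Q$. An element of
$W$ is therefore determined by its values at $1_1$, at $1_2$, and at the
$k$ generators in $Q_1$. Consequently every compact subset of $W$ embeds
in $X^{k+2}$ and has dimension at most $(k+2)\dim Q$. We may thus take
$G=W$ above. The Lie group $H$ is normal in $W$ and contained in $W^+$. We
let it act on $Q$ through the part $Q_2$.

Let $P$ be the path component of 1 in $Q$, and let $N$ be its closure.
Both are subloops invariant under the stabilizer of 1 in ${\rm Mlt}(Q)$,
that is, normal subloops. The cosets $Nx$ are the closures of the path
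components $Px$, so $H$ preserves each of them.

\smallskip
{\bf LEMMA 7.} The loop $Q/N$ is totally disconnected.

{\bf Proof.} Take a compact neighborhood $\Omega$ of $e$ in $H$, and choose
$U$ by Lemma~6. Let $B$ be any closed neighborhood of 1 such that
$t_x\in U$ for $x\in B$, and let $C$ be the component of 1 in $B$. Then
$t_x\in\Omega$ for $x\in C$.

Choose a connected neighborhood $\Omega_1$ of $e$ in $H$ and a closed
neighborhood $B_1$ of 1 with $\Omega_1B_1\subseteq B$. The two topologies
agree on $\Omega$, so after shrinking $B_1$ we have $t_x\in\Omega_1$ for
$x\in C\cap B_1$. Let $V$ be the interior of $B_1$. As $x=t_x(1)$, the open
set $\Omega_1V$ contains $C\cap B_1$. In a compact space a component is the
intersection of its open and closed neighborhoods. Hence there is a set
$O$, open and closed in $B$, with
$$ C\subseteq O\subseteq\Omega_1V\cup(B\setminus B_1). $$

Every $y\in O\cap B_1$ lies in $\Omega_1v$ for some $v\in V$. The set
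$\Omega_1v$ is connected and contained in $B$, so $v\in O$. Moreover,
$Nv=Ny$. Thus the compact set $O\cap B_1$ and the open set $O\cap V$ have
the same image in $Q/N$. This image is an open and closed neighborhood of
the identity, contained in the image of $B$. Since $B$ can be arbitrarily
small, the lemma follows.

\smallskip
{\bf LEMMA 8.} Each coset $Nx$ carries exactly one $H$-invariant
probability measure $\mu_{Nx}$. It depends continuously on $Nx$, and
$L_y\mu_{Nx}=\mu_{N(yx)}$.

{\bf Proof.} Let ${\cal A}$ be the subalgebra of
${\rm End}(\mathfrak h)$ generated by the operators ${\rm Ad}\,s_a$. By
continuity it contains ${\rm Ad}\,W$, and hence ${\rm ad}\,\mathfrak h$.
Being finite-dimensional, ${\cal A}$ is spanned by the products of at most
$r$ operators ${\rm Ad}\,s_a$, for some $r$. These products form a compact
set, which by (1) is invariant under conjugation by ${\rm Ad}\,W$. So this
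conjugation preserves an inner product on ${\cal A}$. It follows that
${\rm ad}\,\mathfrak h$ is a compact Lie algebra. The quotient of $H$ by
its solvable radical is then compact, and $H$ is amenable.

Thus $N$ carries an $H$-invariant probability measure $\mu_N$. For
$x\in P$ we have $t_x\in H$. Any such measure is therefore invariant under
$L_x$ for $x\in P$, and by continuity for $x\in N$. It is unique by
Lemma~2, applied to $N$.

Translations are induced by elements of $W^+$, which normalize $H$. They
therefore carry $H$-invariant measures on cosets to $H$-invariant measures
on cosets. This gives existence and uniqueness on every coset, together
with the formulas $\mu_{Nx}=R_x\mu_N$ and $L_y\mu_{Nx}=\mu_{N(yx)}$. The
first formula gives continuity.

\smallskip
{\bf THEOREM 2.} Every finite-dimensional compact Moufang loop has a Haar
measure. The same holds for any compact Moufang loop in which each finite
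subset lies in a closed subloop of finite dimension.

{\bf Proof.} Suppose first that $Q$ is as in Lemmas 7 and 8. By Lemma~7,
Proposition~1, and Theorem~1, the loop $Q/N$ has a Haar measure. By
Lemma~8, the integral of $\mu_{Nx}$ against it is a Haar measure on $Q$.

In general, the closed subloop generated by a finite set $F\subseteq Q$
has a Haar measure $\mu_F$ by the case just treated. As a measure on $Q$,
it is invariant under $L_x$ for $x\in F$. Any cluster point of the net
$(\mu_F)$ is a Haar measure on $Q$.

\smallskip
{\bf COROLLARY.} Let $Q$ be a finite-dimensional compact Moufang loop.
Then ${\cal R}(Q)$ is dense in $C(Q)$, the group ${\rm Mlt}(Q)$ is
equicontinuous, and $Q$ is a projective limit of compact Lie Moufang
loops. If $Q$ is totally disconnected, it is profinite.

{\bf Proof.} Combine Theorems 1 and 2. If $Q$ is totally disconnected, then
so is the compact group $W$, which acts faithfully on $X$. Its Lie
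quotients are finite, and hence so are the loops $\pi(Q)$ in the proof of
Theorem~1.

\medskip
\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}

\item S. N. Hudson, ``Topological loops with invariant uniformities,''
{\it Trans. Am. Math. Soc.}, {\bf 109}, 181--190 (1963).

\item S. N. Hudson, ``Lie loops with invariant uniformities,''
{\it Trans. Am. Math. Soc.}, {\bf 115}, 417--432 (1965).

\item T. Inou\'e, ``Modular cocycles and Haar-type measures on topological
loops,'' arXiv:2603.11529 (2026).

\item T. Inou\'e, ``Constructive Peter--Weyl theory: What is known and
what remains open,'' arXiv:2603.17618 (2026).

\item V. N. Zhelyabin, ``The Kantor--Koecher--Tits construction for Jordan
coalgebras,'' {\it Algebra and Logic}, {\bf 35}, No.~2 (1996); posted on
arXiv in June 2010.

\item R. H. Bruck, {\it A Survey of Binary Systems}, Springer, Berlin
(1958).

\item K. H. Hofmann, ``Topologische Loops,'' {\it Math. Z.}, {\bf 70},
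13--37 (1958).

\item J. I. Hall and G. P. Nagy, ``On Moufang 3-nets and groups with
triality,'' {\it Acta Sci. Math. (Szeged)}, {\bf 67}, 675--685 (2001).

\item A. P. Dicman, ``On $p$-groups,'' {\it Dokl. Akad. Nauk SSSR},
{\bf 15}, 71--76 (1937).

\item S. Glasner, {\it Proximal Flows}, Lect. Notes Math., {\bf 517},
Springer, Berlin (1976).

\item M. E. B. Bekka and A. Valette, ``Kazhdan's property (T) and amenable
representations,'' {\it Math. Z.}, {\bf 212}, 293--299 (1993).

\item R. T. Powers and E. St\o rmer, ``Free states of the canonical
anticommutation relations,'' {\it Comm. Math. Phys.}, {\bf 16}, 1--33
(1970).

\item A. M. Gleason and R. S. Palais, ``On a class of transformation
groups,'' {\it Am. J. Math.}, {\bf 79}, 631--648 (1957).

\item A. M. Gleason, ``Arcs in locally compact groups,'' {\it Proc. Nat.
Acad. Sci. USA}, {\bf 36}, 663--667 (1950).

\end{enumerate}

\end{document}
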